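\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateMain}{Theorem~\ref{theo:main}}
\newtheorem*{restateDefects}{Theorem~\ref{theo:defects}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A Shortcut for Walks on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word $u$ generates a word $w$ if $w$ can be read by walking back and forth
on $u$, with pauses allowed and every position visited. A word with no shorter
generator is primitive. Pratt-Hartmann proved, by a long case analysis, that
two primitive generators of the same word are equal or are reversals of each
other. We give a short, self-contained proof. Two walks with the same output
trace a single path in a grid, and a shortest path across that grid turns out
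to be a straight line. The same method gives a short proof of Pratt-Hartmann's
criterion for two walks on a primitive word to have the same output.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Write one word along the bottom of a grid and another up its side, and mark the
points at which the two letters agree. Suppose that two people walk on these
words, one on each, and that at every moment they are reading the same letter.
Their joint position then moves through the marked points. If each walker
visits every position of his or her word, it reaches all four sides of the
grid. What does this tell us about the two words?

Pratt-Hartmann~\cite{ph} showed that, if neither word can itself be produced by
walking on a shorter one, then they are the same up to reversal. We prove this
by looking at a shortest route through the marked points between the left and
right sides of the grid. If the route had corners, its shortest straight
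stretch would reveal a shortcut. So the route is a diagonal line, and this
exhibits the first word, read forwards or backwards, inside the second.
Exchanging the two words finishes the proof.

\section{Principal results}
\label{sec:results}
Our notation follows~\cite{ph}. The symbols $a,b$ range over an arbitrary
alphabet, and $u,v,w,x,y,z$ over finite, possibly empty, words. We write $[i,j]$
for an interval of integers, $|u|$ for the length of $u$, $\tilde u$ for its
reversal, $u[i]$ for its $i$th letter, and $u[i,j]$ for the factor
$u[i]\cdots u[j]$. A \emph{palindrome} is a word equal to its reversal. For
$f\colon[1,m]\to[1,|u|]$, put
\[
  u^f=u[f(1)]\cdots u[f(m)].
\]
Such an $f$ is a \emph{walk} on $u$ if it is surjective and its consecutive
values differ by at most~1; in that case $u$ \emph{generates} $u^f$. A word is
\emph{primitive} if no shorter word generates it.

Walks compose, so a shortest generator of a word is primitive. Thus primitive
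generators always exist. Our main purpose is a new proof of their uniqueness.

\begin{theorem}[{\cite[Theorem~1]{ph}}]
\label{theo:main}
If $u$ and $v$ are primitive generators of the same word, then $u=v$ or
$u=\tilde v$.
\end{theorem}

With little extra work, the method also determines when two walks on one
primitive word have the same output. Let $\Delta^*(u)$ be the least equivalence
relation on $[1,|u|]$ that contains $\pair ij$ whenever $i<j$ and $u[i,j]$ is a
palindrome.

\begin{theorem}[{\cite[Theorem~4]{ph}}]
\label{theo:defects}
Two walks $f$ and $g$ on a primitive word $u$, having a common domain, satisfy
$u^f=u^g$ exactly when every pair $\pair{f(t)}{g(t)}$ belongs to $\Delta^*(u)$.
\end{theorem}

Theorem~\ref{theo:main} is used by Bednarczyk, Kojelis and
Pratt-Hartmann~\cite{bkp} in their decision procedure for the adjacent fragment
of first-order logic. It has an older relative for walks on edge-labelled
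paths. Aslam and Rivest~\cite{ar} find the smallest path consistent with a
given output by proving the confluence of certain rewrite rules, notably
$x\tilde xx\to x$. Faster algorithms are due to Raghavan~\cite{raghavan}, who
contracts shortest factors $x\tilde xx$ first, and to Narisada, Hendrian,
Yoshinaka and Shinohara~\cite{nhys}, whose account of that work we follow. We
use none of these results. In particular, we need no confluence theorem, and
never have to compare overlapping contractions.

Two ideas below are taken from~\cite{ph}: the forbidden patterns of
Lemma~\ref{lma:patterns}, and the device of locating such a pattern around a
shortest leg and cutting it out. The graph of matching positions is also a
standard construction, familiar from the mountain-climbing problem (see,
e.g.,~\cite{gpy}).

The simplification comes from two changes to the argument of~\cite{ph}. There,
a shortest leg is chosen among the legs of the two separate walks. The other
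walk may then turn anywhere nearby, which leads to seven cases, some with
subcases. We instead divide time at the turns of \emph{both} walks before
choosing a shortest leg, so that no turn remains to be located. Secondly, each
cut in~\cite{ph} must leave both walks surjective. We ask only that \emph{one}
of them still join the two ends of its word, and recover the rest by symmetry.

\section{Uniqueness of primitive generators}
\label{sec:main}
Call a word of the form $axb\tilde xaxb$ a \emph{zigzag}. The reversal of a
zigzag is again a zigzag. We begin with the easy half of~\cite[Lemma~6]{ph}.

\begin{lemma}
\label{lma:patterns}
A primitive word has \textup{(i)} no factor $aa$, \textup{(ii)} no zigzag as a
factor, and \textup{(iii)} no palindrome of odd length at least $3$ as a prefix
or suffix.
\end{lemma}
\begin{proof}
Each pattern supplies a shorter generator. With one pause, $yaz$ generates
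$yaaz$. With two turns, $yaxbz$ generates $yaxb\tilde xaxbz$. With one turn,
$b\tilde xaz$ generates $axb\tilde xaz$, and $yaxb$ generates $yaxb\tilde xa$.
\end{proof}

Let $u$ and $v$ be non-empty primitive words. The graph $G(u,v)$ has as
vertices the pairs of positions $\pair ij$ with $u[i]=v[j]$; two vertices are
adjacent if they differ by exactly~1 in each coordinate. We write a path
(possibly with repeated vertices) as a pair $\pair pq$ of coordinate functions
on an interval $[1,m]$ of \emph{times}. Thus $\pair pq$ is a path just when
$p$ and $q$ move by $\pm1$ at every step and $u^p=v^q$. We say that the path
\emph{spells} this word. A \emph{geodesic} is a shortest path between its two
end vertices.

A coordinate $h\in\{p,q\}$ \emph{turns} at a time $t$, where $1<t<m$, if
$h(t-1)=h(t+1)$. A \emph{corner} of the path is a time at which at least one
coordinate turns. The corners cut $[1,m]$ into intervals $[V,W]$, consecutive
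ones sharing an endpoint, which we call \emph{legs}. The \emph{length} of
$[V,W]$ is $W-V$. Both coordinates are monotone on each leg, and this gives the
following observation.

\begin{itemize}
\item[$(*)$] Let a path spell $w$, and let $t$ be a corner between two legs of
length at least~$\ell$. A coordinate that does not turn at $t$ is monotone on
$[t-\ell,t+\ell]$. A coordinate $h$ that does turn at $t$ satisfies
$h(t-s)=h(t+s)$ for $0\le s\le\ell$. Since some coordinate turns,
$w[t-\ell,t+\ell]$ is a palindrome.
\end{itemize}

\begin{lemma}
\label{lma:shortcut}
A shortest leg of a geodesic in $G(u,v)$ is its first or its last leg.
\end{lemma}
\begin{proof}
Let the geodesic $\pair pq$ spell $w$, and suppose that $[V,W]$ is a shortest
leg with $V$ and $W$ both corners. Put $\ell=W-V$, $U=V-\ell$ and $X=W+\ell$.
By $(*)$, both $w[U,W]$ and $w[V,X]$ are palindromes. Writing $w[U,V]=axb$, we
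therefore have
\[
  w=y\cdot axb\tilde xaxb\cdot z,
\]
where the zigzag occupies $[U,X]$. By Lemma~\ref{lma:patterns}(ii), $p$ is not
monotone on $[U,X]$, so it turns at $V$ or at $W$. If it turns at $V$, then
$p(U)=p(W)$, and we delete its values at the times $[U+1,W]$. Otherwise
$p(V)=p(X)$, and we delete its values at the times $[V+1,X]$. Either way, the
remaining sequence $p'$ moves by $\pm1$ at every step, has the same first and
last values as $p$, and satisfies $u^{p'}=y\cdot axb\cdot z$.

In the same way, though perhaps by deleting the other interval, we obtain from
$q$ a sequence $q'$ with $v^{q'}=y\cdot axb\cdot z$. Then $\pair{p'}{q'}$ is a
shorter path with the same end vertices (Fig.~\ref{fig:shortcut}), a
contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,>=stealth]
  \draw[->] (-2,-0.6) -- (2,-0.6) node[right] {$u$};
  \draw[->] (-2,-0.6) -- (-2,2.4) node[above] {$v$};
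  \coordinate[label=below:$U$] (U) at (0,0);
  \coordinate[label=right:$V$] (V) at (1,1);
  \coordinate[label=above:$W$] (W) at (0,2);
  \coordinate[label=left:$X$]  (X) at (-1,1);
  \begin{scope}[->,thick,shorten >=2pt]
    \draw (U) -- node[below right] {$axb$} (V);
    \draw (V) -- node[above right] {$b\tilde xa$} (W);
    \draw (W) -- node[above left] {$axb$} (X);
    \draw[dashed] (U) -- node[below left] {$axb$} (X);
  \end{scope}
  \foreach \pt in {U,V,W,X} \fill (\pt) circle (1.3pt);
\end{tikzpicture}
\caption{If only $p$ turns at $V$ and only $q$ turns at $W$, the path follows
three sides of a square. The shortcut is the fourth side.}
\label{fig:shortcut}
\end{figure}

Call a path $\pair pq$ with domain $[1,m]$ a \emph{crossing} if
$\{p(1),p(m)\}=\{1,|u|\}$. No condition is placed on where $q$ starts or ends.

\begin{lemma}
\label{lma:crossing}
Let $f$ and $g$ be walks on $u$ and $v$ with $u^f=v^g$. Then the pairs
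$\pair{f(t)}{g(t)}$ all lie in one connected component of $G(u,v)$, and this
component contains a crossing without corners.
\end{lemma}
\begin{proof}
By Lemma~\ref{lma:patterns}(i), each of $f$ and $g$ pauses exactly when their
common output repeats a letter. So at each step $\pair{f(t)}{g(t)}$ stays put
or moves along an edge, and it remains in one component $C$. Since $f$ visits
both ends of $u$, there is a crossing in $C$. Let $\pair pq$ be a shortest one,
spelling $w$, say. It is a geodesic.

Suppose that it has a corner, and let $\ell$ be the least length of a leg. By
Lemma~\ref{lma:shortcut}, reversing time if necessary, we may assume that the
first leg has length $\ell$. Apply $(*)$ at the corner $1+\ell$. If $p$ turns
there, then $p(1+2\ell)=p(1)$, and dropping the first $2\ell$ steps leaves a
shorter crossing in $C$. If not, then $p$ reads the palindrome $w[1,1+2\ell]$
while moving monotonically from an end of $u$, contrary to
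Lemma~\ref{lma:patterns}(iii). Hence there is no corner.
\end{proof}

\begin{restateMain}
If $u$ and $v$ are primitive generators of the same word, then $u=v$ or
$u=\tilde v$.
\end{restateMain}
\begin{proof}
If the generated word is empty, so are $u$ and $v$. Otherwise both are
non-empty, and Lemma~\ref{lma:crossing} gives a crossing $\pair pq$ with $p$
and $q$ monotone. The word it spells is $u$ or $\tilde u$, and is also a factor
of $v$ or $\tilde v$. Thus $u$ is a factor of $v$ or $\tilde v$. By symmetry,
$|v|\le|u|$, so this factor is the whole word.
\end{proof}

\section{Walks with the same output}
\label{sec:equations}
We close by deriving Theorem~\ref{theo:defects} from the same lemmas, applied
with $v=u$.

\begin{restateDefects}
Two walks $f$ and $g$ on a primitive word $u$, having a common domain, satisfy
$u^f=u^g$ exactly when every pair $\pair{f(t)}{g(t)}$ belongs to $\Delta^*(u)$.
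\end{restateDefects}
\begin{proof}
Positions related by $\Delta^*(u)$ carry the same letter, so the condition is
sufficient. Conversely, let $u^f=u^g$, where we may assume that $n=|u|\ge1$.
Let $C$ be the component of $G(u,u)$ given by Lemma~\ref{lma:crossing}. Each
coordinate of a crossing without corners is $t\mapsto t$ or $t\mapsto n+1-t$.
If the two coordinates differed, $u$ would be a palindrome of length at
least~2, which Lemma~\ref{lma:patterns} excludes by (i) for even $n$ and by
(iii) for odd $n$. Hence $\pair11\in C$.

It suffices to show that every vertex of $C$ belongs to $\Delta^*(u)$. If not,
take a shortest path $\pair pq$, with domain $[1,m]$, from $\pair11$ to a
vertex outside $\Delta^*(u)$. It is a geodesic, and it has a corner, since
otherwise $p=q$. Let $\ell$ be the least length of a leg. By
Lemma~\ref{lma:shortcut}, the first or the last leg has length $\ell$.

If the first does, apply $(*)$ at $1+\ell$. By Lemma~\ref{lma:patterns}(iii),
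both coordinates turn there. The path is then back at $\pair11$ at time
$1+2\ell$, which is impossible for a geodesic.

If the last does, apply $(*)$ at $m-\ell$. For each coordinate $h$, the
positions $h(m-2\ell)$ and $h(m)$ are either equal or the two ends of a
palindrome in $u$, and so are related by $\Delta^*(u)$. As $\Delta^*(u)$ is an
equivalence relation, the path is already outside it at time $m-2\ell$. This
contradicts the choice of path.
\end{proof}

\end{document}
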